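\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\dR}{\mathsf{R}}
\newcommand{\LPO}{\mathsf{LPO}}
\newcommand{\WLPO}{\mathsf{WLPO}}
\newcommand{\LLPO}{\mathsf{LLPO}}
\newcommand{\WCC}{\mathsf{WCC}}
\newcommand{\RP}{\mathsf{RP}}
\newcommand{\abs}[1]{\left|#1\right|}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{metatheorem}{Metatheorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\title{Deriving the uncountability of the Dedekind reals from omniscience for binary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

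\begin{document}

\maketitle

\begin{abstract}
Constructive analysis without countable choice treats real numbers as objects whose representations are hidden.
In this setting Cantor's proof that the reals are uncountable breaks down, and Bauer and Hanson have built a topos in which the Dedekind reals are countable.
Their topos satisfies the omniscience principle $\LLPO$.
This leaves undecided whether Cantor's theorem follows from the stronger principles $\WLPO$ and $\LPO$, which speak only about binary sequences and give no means of comparing Dedekind reals.

We prove that it follows from $\WLPO$, without any choice.
The proof is phrased in terms of the nondeterministic refinement procedures of exact real computation.
We show that finding a single explicit real number in a given sequence carries out all the dependent choices of a suitable procedure at once.
As a result, if the Dedekind reals are countable, then each of them is the limit of a sequence of Cauchy reals.
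It also follows that the Dedekind reals are uncountable under weak countable choice and in every non-degenerate locally connected topos.
Two sheaf models show that, even under $\LPO$, one cannot in general exhibit a real missing from a given sequence, and that a sequence of Dedekind reals can contain all Cauchy reals.
\end{abstract}

\tableofcontents

\section{Introduction}
In exact real computation, and in constructive analysis without choice, a real number can be inspected only through approximate tests.
Given rationals $a<b$, we can learn that $x>a$ or that $x<b$, but we have no control over the answer when both are true.
Finitely many such tests are harmless.
An infinite sequence of tests, each depending on the earlier answers, needs a justification.
Cantor's proof that no sequence exhausts the real numbers \cite{Can74} is of this kind: at step $n$, it passes to a subinterval that misses the $n$-th term.

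There are two standard justifications.
One is countable choice, as in Bishop's mathematics \cite{Bis67}.
The other is excluded middle, which makes the tests deterministic.
Whether both can be avoided was an open problem for a long time.
Blechschmidt and Hutzler \cite{BH19} avoided both for the MacNeille reals.
For the Dedekind reals, the usual notion in the absence of choice, Bauer and Hanson \cite{BH24} gave a negative answer.
Building on Miller's non-diagonalizable sequences \cite{Mil04}, they constructed a topos in which the Dedekind reals are countable.

It is then natural to ask how much excluded middle the theorem needs.
The usual scale consists of Bishop's omniscience principles
\[
\LPO \;\Rightarrow\; \WLPO \;\Rightarrow\; \LLPO .
\]
Each is a statement about binary sequences, and each has a stronger \emph{analytic} form about Dedekind reals.
Analytic $\WLPO$ makes Cantor's tests deterministic, so it is sufficient.
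Analytic $\LLPO$ holds in the topos of \cite{BH24}, so it is insufficient.
Bauer and Hanson also show that $\LPO$ fails in their topos, but this does not tell us whether it has to fail.
As far as we know, the two remaining cases, $\LPO$ and $\WLPO$, have been open.

The difficulty is that these two principles seem to say nothing about Dedekind reals.
For example, $\LPO$ holds in sheaves on the real line, where the Dedekind reals are all continuous functions and their order is undecidable \cite{FH79,Die18}.
The principles do imply that the Cauchy reals are uncountable.
Constructively, however, a countable set can have an uncountable subset, and we will see that $\LPO$ is consistent with one sequence of Dedekind reals containing every Cauchy real.
Thus no argument that constructs a missing real from nested rational intervals alone can succeed.

In this work, we settle both cases by proving that \emph{$\WLPO$ implies that the Dedekind reals are uncountable}.
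Our terminology follows the treatment of nondeterminism by Kone\v{c}n\'{y}, Park and Thies \cite{KPT22}.
They construct limits from \emph{nondeterministic refinement procedures}, isolate the dependent choice needed to run such a procedure, and let the procedure carry an invariant.
In their complex square root, the invariant records one choice after which all further steps are determined.
Our refinement procedure has a similar invariant, so that its limits are Cauchy reals.
We have no choice principle with which to run it.
Instead, we show that a supposed enumeration of the reals runs it for us.

The geometry behind the procedure also has predecessors.
Repeated folding of an interval is the standard way to build hereditarily indecomposable continua.
Bing \cite{Bin51} showed that such continua can serve as separators, and Levin \cite{Lev96} showed that all continua in the fibres of a generic real function on a compact metric space are hereditarily indecomposable.
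These results suggested our construction, although we do not use them in the proofs.
Folded arcs were used to decode discrete information from points of a continuum by Brattka, Le Roux, Miller and Pauly \cite{BLMP19}.

\subsection{Overview and main contributions}
We fix the logical setting and recall the necessary facts in Section~\ref{s:background}.

In Section~\ref{s:nondeterminism} we introduce the refinement procedure, whose runs we call \emph{threads}.
For any sequence $\mu$ of reals, we define an explicit real $F$ such that a single equation $F=\mu_n$ yields threads from countably many prescribed starting points (Theorem~\ref{thm:single}).

In Section~\ref{s:limits} we show that every thread has a limit, and that this limit is a Cauchy real.
Consequently, if the Dedekind reals are countable, then every one of them is a limit of Cauchy reals (Corollary~\ref{cor:closure}).
Neither omniscience nor choice is used up to this point.

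The main result, Theorem~\ref{thm:main}, is proved in Section~\ref{s:uncountability}.
Its hypothesis is a rounding principle for Cauchy reals that follows from $\WLPO$ and also from countable choice.
We further deduce Cantor's theorem from the weak countable choice of Bridges, Richman and Schuster \cite{BRS00}.

Finally, in Section~\ref{s:models} we use two sheaf models to show that the conclusion cannot be strengthened in either of the two obvious ways.

\section{Background}\label{s:background}
Unless stated otherwise, we work in intuitionistic higher-order logic with natural numbers.
The proofs are thus valid in every topos with a natural numbers object, and also in intuitionistic set theory.
We may define sequences by recursion, and we may use \emph{unique choice}: if for every $x$ there is exactly one $y$ with $P(x,y)$, then there is a function taking $x$ to this $y$.
Statements about models are made in classical set theory, whose real line we denote by $\IR$.

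\subsection{Real numbers without choice}
By a \emph{real} we mean a Dedekind real, that is, a pair of inhabited, rounded, disjoint and located sets of rationals.
We write $\dR$ for the set of reals.
As usual, $x\leq y$ means $\neg(y<x)$, and $x\neq y$ means $\neg(x=y)$.
Two reals are \emph{apart} if $x<y$ or $y<x$.
We use the following standard properties, none of which requires choice (see \cite[D4.7]{Joh02} and \cite{Ric08}).

\begin{fact}\label{f:reals}
The reals form an Archimedean ordered field in which $\IQ$ is dense. Moreover:
\begin{enumerate}
\item If $a<b$, then for every real $x$ we have $a<x$ or $x<b$.
\item A Cauchy sequence of reals with a modulus of convergence has a unique limit.
\item Every Lipschitz function $\IQ\to\IQ$ extends uniquely to a function $\dR\to\dR$ with the same Lipschitz constant.
Equations and non-strict inequalities between Lipschitz functions hold on $\dR$ if they hold on $\IQ$.
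\end{enumerate}
\end{fact}

A \emph{name} of a real $x$ is a sequence $(a_k)$ of rationals with $\abs{x-a_k}\leq 2^{-k}$ for all $k$.
A real is \emph{Cauchy} if it has a name.
The Cauchy reals contain $\IQ$ and are closed under addition and under multiplication by rationals.
A sequence of Cauchy reals does not come with a sequence of names, and its limit need not be Cauchy \cite{Lub07}.

Cantor's argument goes through once names are given for all terms simultaneously.

\begin{lemma}\label{l:cantor}
Let $\mu:\IN\to\dR$, and let $a:\IN\times\IN\to\IQ$ satisfy $\abs{\mu_j-a_{j,k}}\leq 2^{-k}$ for all $j,k$.
Then there is a Cauchy real that is apart from every $\mu_j$.
\end{lemma}
\begin{proof}
We define closed rational intervals $I_j$ of length $3^{-j}$, starting from $I_0=[0,1]$.
If $a_{j,2j+4}$ is at most the midpoint of $I_j$, let $I_{j+1}$ be the right third of $I_j$.
Otherwise, let it be the left third.
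Since $2^{-2j-4}<3^{-j}/6$, the real $\mu_j$ lies strictly to one side of $I_{j+1}$.
The left endpoints form a name of a real that belongs to all the intervals.
\end{proof}

\subsection{Omniscience and countability}
We say that $\dR$ is \emph{countable} if there is a surjection $\IN\to\dR$, and \emph{uncountable} if there is none.
A real $x$ \emph{avoids} a sequence $\mu$ if $x\neq\mu_n$ for all $n$.

The limited principle of omniscience and its weak form state that every $\alpha:\IN\to\{0,1\}$ satisfies, respectively,
\begin{gather}
(\forall n.\ \alpha_n=0)\ \lor\ (\exists n.\ \alpha_n=1), \tag{$\LPO$}\\
(\forall n.\ \alpha_n=0)\ \lor\ \neg(\forall n.\ \alpha_n=0). \tag{$\WLPO$}
\end{gather}
The lesser principle $\LLPO$ states that a binary sequence with at most one non-zero term vanishes at all even positions or at all odd positions.
Its analytic form states that $x\leq y$ or $y\leq x$ for all reals $x,y$.

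\begin{fact}[Bauer and Hanson \cite{BH24}]\label{f:bh}
There is a non-degenerate topos in which $\dR$ is countable and analytic $\LLPO$ holds.
\end{fact}

We use this result only to locate the dividing line; none of our constructions depends on it.
We also need two facts about sheaves.

\begin{fact}\label{f:sheaves}
\leavevmode
\begin{enumerate}
\item In sheaves on a topological space, the Dedekind reals over an open set $U$ are the continuous functions $U\to\IR$ \cite{FH79}.
\item $\LPO$ holds in every locally connected Grothendieck topos.
\end{enumerate}
\end{fact}
The second item holds because the constant sheaf functor of such a topos preserves exponentials and first-order logic \cite[C3.3]{Joh02}.
It therefore preserves $\LPO$, which is a first-order statement about $\IN$, $\{0,1\}^\IN$ and evaluation.

\section{Nondeterminism}\label{s:nondeterminism}
Following \cite{KPT22}, we read a statement $\forall x.\,\exists y.\,P(x,y)$ as a nondeterministic operation.
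We may call such an operation finitely many times.
If its result is unique, we may also call it infinitely many times, by unique choice.
In general, we may not feed its results back into it forever; this is what the nondeterministic dependent choice of \cite[Section~3.3]{KPT22} is for.
The goal of this section is to obtain one particular instance of that principle from a single call to an enumeration.

\subsection{A refinement procedure}
Define $\gamma:\IQ\to\IQ$ on the integers by
\[
\gamma(3m)=m,\qquad \gamma(3m+1)=m+1,\qquad \gamma(3m+2)=m \qquad (m\in\IZ),
\]
and by linear interpolation between consecutive integers.
Thus $\gamma$ folds $[3m,3m+3]$ onto $[m,m+1]$ by going up, down and up again.
Let $\tau(q)$ be the distance from $q\in\IQ$ to the set of even integers.
Both functions are $1$-Lipschitz, and we extend them to $\dR$ by Fact~\ref{f:reals}.
Finally, let
\[
\rho(\theta):=\gamma(\theta)-\theta/3 .
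\]

\begin{lemma}\label{l:fold}
For every real $\theta$, the following hold.
\begin{enumerate}
\item $\abs{\rho(\theta)}\leq 2/3$.
\item $\tau(\gamma(\theta))=\tau(\theta)$.
\item If $\tau(\theta)<1$, there is exactly one even integer $m$ with $\abs{\theta-m}<1$.
\item If $\tau(\theta)>0$, there is exactly one odd integer $m$ with $\abs{\theta-m}<1$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to check the first two items on rationals.
At $3m$, $3m+1$ and $3m+2$, the function $\rho$ takes the values $0$, $2/3$ and $-2/3$, and it is linear between consecutive integers.
This proves (1).
The function $\gamma$ preserves the parity of integers, and it maps each interval between consecutive integers isometrically onto another such interval.
On these intervals $\tau$ is the distance to the even endpoint, which proves (2).

For (3), take a rational $q$ with $2\abs{\theta-q}<1-\tau(\theta)$ and an even integer $m$ with $\abs{q-m}=\tau(q)$.
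Then
\[
\abs{\theta-m}\leq\abs{\theta-q}+\tau(q)\leq 2\abs{\theta-q}+\tau(\theta)<1 .
\]
For (4), take $q$ with $2\abs{\theta-q}<\tau(\theta)$ and an odd integer $m$ with $\abs{q-m}=1-\tau(q)$.
Then $\abs{\theta-m}\leq 2\abs{\theta-q}+1-\tau(\theta)<1$.
Uniqueness holds in both cases because distinct integers of equal parity differ by at least $2$.
\end{proof}

Our refinement step takes a real $\theta$ and returns an approximate solution $\theta'$ of $\gamma(\theta')=\theta$.

\begin{definition}
A \emph{thread} from a real $w$ is a sequence $(\theta_s)$ of reals with $\theta_0=w$ and
\[
\abs{\gamma(\theta_{s+1})-\theta_s}\leq 2^{-s-3}\qquad\text{for all } s\in\IN .
\]
\end{definition}

Each single step is possible, since $\gamma$ maps $\IQ$ onto $\IQ$.
The next example, read classically, shows that the step is inherently nondeterministic.

\begin{example}
There is no continuous $g:\IR\to\IR$ with $\abs{\gamma(g(\theta))-\theta}\leq 1/8$ for all $\theta$.
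Such a function would stay within a bounded distance of $3\theta$, so there would be $\theta<\theta'$ with $g(\theta)=1$ and $g(\theta')=2$.
Since $\gamma(1)=1$ and $\gamma(2)=0$, we would get $\theta\geq 7/8$ and $\theta'\leq 1/8$.
\end{example}

\subsection{Dependent choices from a single equation}
Suppose we are building a real $F$ by successive small corrections, and that its current approximation is $f$.
We want to prepare for the possibility that $F$ will turn out to equal a given real $y$, and to obtain a refinement of $\theta$ in that case.
For a small rational $\eta>0$, put
\[
\theta':=3\theta+3\,\frac{f-y}{\eta},\qquad f':=f+\eta\,\rho(\theta') .
\]
Then $f'$ is within $\eta$ of $f$, and
\begin{equation}\label{eq:step}
\gamma(\theta')-\theta=\frac{\theta'}{3}+\rho(\theta')-\theta=\frac{f-y}{\eta}+\rho(\theta')=\frac{f'-y}{\eta}.
\end{equation}
Hence, if all later corrections are much smaller than $\eta$, the equation $F=y$ forces $\theta'$ to be a good refinement of $\theta$.
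No test was made in defining $\theta'$ and $f'$.
We can therefore interleave countably many such preparations.

\begin{theorem}\label{thm:single}
From any two sequences $\mu,w:\IN\to\dR$, we can construct a real $F$ and a family of reals $(\theta^{n,i}_s)_{n,i,s\in\IN}$ with the following property.
For every $n$, if $F=\mu_n$, then for every $i$ the sequence $(\theta^{n,i}_s)_s$ is a thread from $w_i$.
\end{theorem}
\begin{proof}
Fix a bijection $\langle\cdot,\cdot,\cdot\rangle:\IN^3\to\IN$ that is strictly increasing in its last argument, such as the iterated Cantor pairing.
In particular, $\langle n,i,s\rangle\geq s$.
Define positive rationals by
\[
\eta_0:=1,\qquad \eta_{r+1}:=2^{-r-3}\eta_r .
\]
Put $f_0:=0$ and $\theta^{n,i}_0:=w_i$.
At stage $r=\langle n,i,s\rangle$, define
\begin{align*}
\theta^{n,i}_{s+1}&:=3\,\theta^{n,i}_s+3\,\frac{f_r-\mu_n}{\eta_r},\\
f_{r+1}&:=f_r+\eta_r\,\rho\big(\theta^{n,i}_{s+1}\big).
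\end{align*}
This is an ordinary recursion on $r$: if $s>0$, then $\theta^{n,i}_s$ was defined at the earlier stage $\langle n,i,s-1\rangle$.

By Lemma~\ref{l:fold}(1), we have $\abs{f_{r+1}-f_r}\leq\frac23\eta_r$.
As $\eta_{r+1}\leq\eta_r/8$, the sequence $(f_r)$ has a limit $F$, and
\[
\abs{F-f_{r+1}}\leq\frac23\sum_{t>r}\eta_t\leq\frac23\cdot\frac87\,\eta_{r+1}\leq\eta_{r+1}.
\]

Now suppose that $F=\mu_n$.
Let $i,s\in\IN$ and $r=\langle n,i,s\rangle$.
By \eqref{eq:step},
\[
\abs{\gamma\big(\theta^{n,i}_{s+1}\big)-\theta^{n,i}_s}
=\frac{\abs{f_{r+1}-F}}{\eta_r}
\leq\frac{\eta_{r+1}}{\eta_r}
=2^{-r-3}\leq 2^{-s-3}. \qedhere
\]
\end{proof}

In words, we prepare one candidate family of runs for each index $n$, and any index of $F$ in $\mu$ points to a family in which every run is correct.

\section{Cauchy reals and Limits}\label{s:limits}
We now take the limit of a thread.
There are two separate issues: the limit has to be determined by the thread alone, so that we can form it for many threads at once, and it has to have a name.
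The name, unlike the limit, may depend on a nondeterministic test.

\subsection{Limits of threads}
The value of $\tau$ is almost invariant along a thread.
It plays the role of the invariant in \cite[Section~4.4]{KPT22}.
One approximate test on its initial value tells us how to round all terms of the thread deterministically.

\begin{lemma}\label{l:limit}
For every thread $(\theta_s)$, the limit
\[
c:=\lim_{s\to\infty}3^{-s}\theta_s
\]
exists, satisfies $\abs{c-\theta_0}\leq 3/2$, and is a Cauchy real.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:fold}(1) and the definition of a thread,
\[
\abs{\theta_{s+1}/3-\theta_s}\leq\abs{\rho(\theta_{s+1})}+\abs{\gamma(\theta_{s+1})-\theta_s}\leq\frac23+\frac18\leq 1 .
\]
Thus the terms $3^{-s-1}\theta_{s+1}$ and $3^{-s}\theta_s$ differ by at most $3^{-s}$.
It follows that $c$ exists and that
\begin{equation}\label{eq:rate}
\abs{c-3^{-s}\theta_s}\leq\tfrac32\cdot 3^{-s}\qquad\text{for all } s .
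\end{equation}
The case $s=0$ is the claimed bound.

It remains to find a name of $c$.
By Lemma~\ref{l:fold}(2), and because $\tau$ is $1$-Lipschitz,
\[
\abs{\tau(\theta_{s+1})-\tau(\theta_s)}=\abs{\tau(\gamma(\theta_{s+1}))-\tau(\theta_s)}\leq 2^{-s-3}.
\]
Summing these bounds gives $\abs{\tau(\theta_s)-\tau(\theta_0)}\leq 1/4$ for all $s$.
By Fact~\ref{f:reals}(1), we have $\tau(\theta_0)<2/3$ or $\tau(\theta_0)>1/3$.

In the first case, $\tau(\theta_s)<1$ for all $s$.
By Lemma~\ref{l:fold}(3), for each $s$ there is exactly one even integer $m_s$ with $\abs{\theta_s-m_s}<1$.
In the second case, $\tau(\theta_s)>0$ for all $s$, and Lemma~\ref{l:fold}(4) gives the same with odd integers.
In either case, unique choice provides a sequence $(m_s)$ of integers, and \eqref{eq:rate} gives
\[
\abs{c-3^{-s}m_s}\leq\tfrac52\cdot 3^{-s}.
\]
Hence $k\mapsto 3^{-k-1}m_{k+1}$ is a name of $c$.
\end{proof}

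\subsection{Approximation by Cauchy reals}
The error $3/2$ in Lemma~\ref{l:limit} can be made small by rescaling the starting point.

\begin{theorem}\label{thm:approx}
From any two sequences $\mu,x:\IN\to\dR$, we can construct a real $F(\mu,x)$ with the following property.
If $F(\mu,x)$ is a term of $\mu$, then there is a function $c:\IN\times\IN\to\dR$ such that every $c_{j,k}$ is a Cauchy real and
\[
\abs{x_j-c_{j,k}}\leq 2^{-k}\qquad\text{for all } j,k .
\]
\end{theorem}
\begin{proof}
Let $(j,k)\mapsto i(j,k)$ be a bijection $\IN^2\to\IN$, and put $w_{i(j,k)}:=2^{k+1}x_j$.
Let $F(\mu,x)$ and $\theta^{n,i}_s$ be given by Theorem~\ref{thm:single} for $\mu$ and $w$.
Suppose that $F(\mu,x)=\mu_n$.
For this one $n$, all the sequences $(\theta^{n,i}_s)_s$ are threads.
Since limits are unique, the formula
\[
c_{j,k}:=2^{-k-1}\lim_{s\to\infty}3^{-s}\,\theta^{n,i(j,k)}_s
\]
defines a function of $j$ and $k$.
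By Lemma~\ref{l:limit}, each $c_{j,k}$ is Cauchy and $\abs{c_{j,k}-x_j}\leq\frac32\cdot 2^{-k-1}\leq 2^{-k}$.
\end{proof}

Note that the theorem does not supply a family of names for the $c_{j,k}$.
That would require making the test in Lemma~\ref{l:limit} for infinitely many threads.

The \emph{Cauchy completion} of $\IQ$ in the sense of Escard\'{o} and Simpson \cite{ES01} is the least subset of $\dR$ that contains $\IQ$ and is closed under limits of sequences with a modulus of convergence.
It contains all Cauchy reals.

\begin{corollary}\label{cor:closure}
If $\dR$ is countable, then every real is the limit, at rate $2^{-k}$, of a sequence of Cauchy reals.
In particular, $\dR$ then equals the Cauchy completion of $\IQ$.
Hence, if the Cauchy completion of $\IQ$ is uncountable, so is $\dR$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:approx} to a surjection $\mu$ and a constant sequence $x$.
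\end{proof}

\section{Uncountability}\label{s:uncountability}
Theorem~\ref{thm:approx} reduces the problem of approximating the terms of an enumeration to a problem about Cauchy reals.
These are within the reach of principles about binary sequences.

\subsection{Rounding Cauchy reals}
Let us call the following statement the \emph{rounding principle}.
\begin{quote}
$\RP$: For every sequence $(c_i)$ of Cauchy reals, there is a sequence $(a_i)$ of rationals with $\abs{c_i-a_i}\leq 1$ for all $i$.
\end{quote}

\begin{lemma}\label{l:rounding}
Each of the following implies $\RP$:
\begin{enumerate}
\item $\WLPO$;
\item countable choice;
\item the statement that for every sequence of Cauchy reals there is a real apart from all its terms.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $c$ be a Cauchy real and $m$ an integer.
For any name $(b_k)$ of $c$, the inequality $c\leq m$ is equivalent to $\forall k.\ b_k\leq m+2^{-k}$.
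Thus $\WLPO$ gives
\[
(c\leq m)\ \lor\ \neg(c\leq m),
\]
a statement in which the name no longer occurs.
As $c$ lies between two integers, a finite search shows that there is exactly one integer $m$ with $c\leq m$ and $\neg(c\leq m-1)$.
This integer satisfies $m-1\leq c\leq m$.
Unique choice now rounds all terms of a sequence simultaneously.

(2) This is immediate from the density of $\IQ$.

(3) Given $(c_i)$, take a real $x$ apart from $c_i+m$ for all $i\in\IN$ and $m\in\IZ$.
Then $c_i-x$ is apart from every integer, so there is exactly one integer $m_i$ with $m_i<c_i-x<m_i+1$.
Take one rational $b$ with $\abs{x-b}\leq 1/2$, and put $a_i:=m_i+\frac12+b$.
\end{proof}

\subsection{Cantor's theorem from omniscience}
We can now prove the main result.

\begin{theorem}\label{thm:main}
Assume $\WLPO$, or more generally $\RP$.
Then $\dR$ is uncountable.
More precisely, for every sequence $\mu:\IN\to\dR$ the following hold.
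\begin{enumerate}
\item If $F(\mu,\mu)$ is a term of $\mu$, then some Cauchy real is apart from every term of $\mu$.
\item $\neg\neg\,\exists x\in\dR.\ \forall n.\ x\neq\mu_n$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{l:rounding}, we have $\RP$ under either hypothesis.

(1) Theorem~\ref{thm:approx} gives Cauchy reals $c_{j,k}$ with $\abs{\mu_j-c_{j,k}}\leq 2^{-k}$.
Applying $\RP$ to the countable family of Cauchy reals $2^{k+1}c_{j,k+1}$, we get a family of rationals $b_{j,k}$ with
\[
\abs{2^{k+1}c_{j,k+1}-b_{j,k}}\leq 1 .
\]
The rationals $a_{j,k}:=2^{-k-1}b_{j,k}$ then satisfy $\abs{\mu_j-a_{j,k}}\leq 2^{-k}$, and Lemma~\ref{l:cantor} applies.

(2) Suppose that no real avoids $\mu$.
By (1), the equation $F(\mu,\mu)=\mu_n$ is then contradictory for every $n$.
This says that $F(\mu,\mu)$ avoids $\mu$, which is a contradiction.

Finally, no real avoids a surjection, so (2) shows that $\dR$ is uncountable.
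\end{proof}

Together with Fact~\ref{f:bh}, this decides the question for all six principles mentioned in the introduction.
Both forms of $\LPO$ and both forms of $\WLPO$ imply that $\dR$ is uncountable, and neither form of $\LLPO$ does.
In particular, the failure of $\LPO$ in the topos of \cite{BH24} is shared by every non-degenerate topos with countable reals.

Lemma~\ref{l:rounding}(3) gives another reading of the theorem: the positive form of Cantor's theorem for the Cauchy reals implies the negative form for the Dedekind reals.
Fact~\ref{f:sheaves}(2) gives a third.

\begin{corollary}
In every locally connected Grothendieck topos, the statement that $\dR$ is uncountable is valid.
\end{corollary}

\subsection{Weak countable choice}
Bridges, Richman and Schuster \cite{BRS00} introduced the following principle, which is a consequence of excluded middle as well as of countable choice.
\begin{quote}
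$\WCC$: Let $(A_k)$ be a sequence of inhabited sets such that, whenever $k\neq l$, at least one of $A_k$ and $A_l$ is a singleton.
Then there is a sequence $(q_k)$ with $q_k\in A_k$ for all $k$.
\end{quote}
This common weakening of the two standard hypotheses is still sufficient.

\begin{corollary}
$\WCC$ implies that $\dR$ is uncountable.
\end{corollary}
\begin{proof}
Assume $\WCC$, and let $\mu:\IN\to\dR$ be surjective.
By Theorem~\ref{thm:main}, it suffices to derive $\LPO$.
Let $\alpha$ be a binary sequence.
By keeping only its first $1$, we may assume that it has at most one non-zero term.

Let $B_k$ be the set of rationals in $[0,2^{-k}]$ that are apart from $\mu_0,\dots,\mu_k$.
This set is inhabited: by Fact~\ref{f:reals}(1), any given real lies strictly outside the left third or the right third of a rational interval, and we apply this $k+1$ times.
Put $A_k:=B_k$ if $\alpha_k=1$, and $A_k:=\{0\}$ otherwise.
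By $\WCC$ there is a sequence with $q_k\in A_k$.
The series $\sum_k q_k$ converges, so its sum equals $\mu_n$ for some $n$.

If $\alpha_k=1$, then $\mu_n=q_k$ is apart from $\mu_0,\dots,\mu_k$, and hence $k<n$.
Inspecting the first $n$ terms of $\alpha$ therefore decides whether it has a non-zero term.
\end{proof}

\section{Optimality by Sheaf Models}\label{s:models}
Theorem~\ref{thm:main} differs from the classical theorem in two respects.
Its conclusion is doubly negated, and its proof goes through a real $F(\mu,\mu)$ that need not be Cauchy.
We show that both features are unavoidable, even under $\LPO$.
In this section we reason classically.

\subsection{The double negation}
\begin{metatheorem}
There is a topological space $Y$ such that $\LPO$ is valid in sheaves on $Y$, but the statement that every sequence of reals is avoided by some real is not.
\end{metatheorem}
\begin{proof}
Call $B\subseteq\IR^\IN$ a \emph{box} if it is a product of non-empty open intervals, all but finitely many of which are $\IR$.
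Let $Y:=\IR^\IN\times\{0,1\}$, with a base consisting of the singletons $\{(z,1)\}$ and the sets $B\times\{0,1\}$ for boxes $B$.
The subspace $B\times\{0\}$ is connected, and $(z,0)$ lies in the closure of $\{(z,1)\}$.
Hence all basic open sets are connected, and $\LPO$ is valid by Fact~\ref{f:sheaves}(2).

The continuous functions $\mu_n(z,i):=z_n$ form a sequence of reals in the model.
Suppose that the existence of a real avoiding $\mu$ is valid.
Then there are a box $B$ and a bounded continuous function $x:B\times\{0,1\}\to\IR$ that does not agree with any $\mu_n$ on any non-empty open set.

Fix $z\in B$ and an index $n$ at which the factor of $B$ is $\IR$.
Let $z^t$ be the result of replacing the $n$-th coordinate of $z$ by $t$.
Since $x$ is bounded, the continuous function $t\mapsto x(z^t,0)-t$ takes both signs, so it vanishes at some $t$.
Continuity also gives $x(z^t,1)=x(z^t,0)$.
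Thus $x$ agrees with $\mu_n$ on the open set $\{(z^t,1)\}$, a contradiction.
\end{proof}

\subsection{Cauchy reals as witnesses}
The second model adds a generic sequence that passes through every classical real, without adding binary sequences.
It adapts the connected locale of enumerations of Joyal and Tierney \cite{JT84} by giving the values their Euclidean topology.

\begin{metatheorem}\label{m:cauchy}
There is a non-degenerate Grothendieck topos in which $\LPO$ holds and some sequence $\mu:\IN\to\dR$ has every Cauchy real among its terms.
\end{metatheorem}
\begin{proof}
A \emph{cell} is a singleton or a non-empty, possibly unbounded, open interval of $\IR$.
A \emph{condition} is a sequence $p$ of cells with $p(n)=\IR$ for all but finitely many $n$.
We put $q\leq p$ if $q(n)\subseteq p(n)$ for all $n$, and write $p[n\mapsto J]$ for the result of replacing $p(n)$ by $J$.
We declare two kinds of sieves on $p$ to be covering:
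\begin{itemize}
\item[(C1)] for $n\in\IN$ and a family $\mathcal{U}$ of open intervals covering $p(n)$, the set of all $q\leq p$ such that $q(n)$ is contained in a member of $\mathcal{U}$;
\item[(C2)] for $r\in\IR$, the set of all $q\leq p$ such that $q(n)=\{r\}$ for some $n$.
\end{itemize}
The restriction of such a sieve to a smaller condition is a sieve of the same kind.
We thus have a coverage \cite[C2.1]{Joh02}, and we take its topos of sheaves.

We first show that each of these sieves is non-empty and connected as a poset.
A sieve of kind (C1) contains $p[n\mapsto\{r\}]$ for every $r\in p(n)$.
If $r\in U\in\mathcal{U}$, then it also contains $p[n\mapsto U\cap p(n)]$.
So the component of $p[n\mapsto\{r\}]$ is a locally constant function of $r$, and it is constant because $p(n)$ is connected.
Any other member $q$ is joined to this component through $p[n\mapsto q(n)]$.

A sieve of kind (C2) is non-empty because $p(m)=\IR$ for some $m$.
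Given two members $q$ and $q'$, choose $m$ with $q(m)=q'(m)=\IR$.
Then
\[
q\ \geq\ q[m\mapsto\{r\}]\ \leq\ p[m\mapsto\{r\}]\ \geq\ q'[m\mapsto\{r\}]\ \leq\ q'
\]
is a path inside the sieve.

It follows that every constant presheaf, including the empty one, is a sheaf.
In particular, no condition is covered by the empty sieve, and the topos is non-degenerate.
The natural numbers and the rationals are constant presheaves.
So are the exponentials $\{0,1\}^\IN$ and $\IQ^\IN$, because the conditions below any $p$ form a connected poset.
Hence $\LPO$ holds, and every Cauchy real is locally equal to a constant $r\in\IR$.

Let $\mu_n$ be the pair of subsheaves of $\IQ$ generated by
\[
p\Vdash a<\mu_n\ \text{ if } p(n)\subseteq(a,\infty),\qquad
p\Vdash \mu_n<b\ \text{ if } p(n)\subseteq(-\infty,b).
\]
The two sets are disjoint because cells and covering sieves are non-empty.
They are inhabited by (C1) applied to the bounded intervals.
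They are rounded by (C1) applied to the intervals $(a',\infty)$ with rational $a'>a$, and symmetrically.
They are located by (C1) applied to $\{(a,\infty),(-\infty,b)\}$ for rationals $a<b$.
Thus $\mu$ is a sequence of Dedekind reals.

If $q(n)=\{r\}$, then $q$ forces $a<\mu_n<b$ for all rationals $a<r<b$, so it forces $\mu_n=r$.
By (C2), every condition forces $\exists n.\ \mu_n=r$.
As every Cauchy real is locally constant, this proves the claim.
\end{proof}

\begin{remark}
In this model no Cauchy real avoids $\mu$.
By Theorem~\ref{thm:main}(1), the real $F(\mu,\mu)$ is therefore not a term of $\mu$.
Our construction thus produces a missing real in a situation where no sequence of nested rational intervals does.
\end{remark}

\section{Conclusion and Future Work}
We proved that the Dedekind reals are uncountable under $\WLPO$, with no use of choice.
Together with the topos of Bauer and Hanson, this determines which of Bishop's omniscience principles imply Cantor's theorem.
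The method was to replace Cantor's nested intervals by a different nondeterministic refinement procedure, whose dependent choices can all be encoded in one equation and whose invariant makes its limits Cauchy reals.

Corollary~\ref{cor:closure} suggests questions that we have not settled.
We do not know whether countability of the Dedekind reals implies that every real is Cauchy, rather than a limit of Cauchy reals, or whether it implies $\LLPO$.
Our construction gives only approximate solutions of $\gamma(\theta')=\theta$, because the corrections made for one index disturb those made for another.
An affirmative answer to either question would seem to need a way of removing this interference.

\end{document}
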